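\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\mf}{\mathfrak}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A direct proof of the Gamma expansion]{A Direct Proof of the
Gamma Expansion of the Level Two Rate Functional for Reversible
Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

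\begin{abstract}
Let $\mc I_\e$ be the Donsker--Varadhan functional of the diffusion
$dx=-\nabla U(x)\,dt+\sqrt{2\e}\,dw$ in a Morse potential $U$ on
$\R^d$. Landim, Lee and Mariani obtained the full $\Gamma$-expansion of
$\mc I_\e$ as $\e\to0$ from the resolvent description of the metastable
hierarchy. We give a short proof of their theorem which uses no result
on the metastable behavior of the process. For every $D>0$ we compute
the $\Gamma$-limit of $e^{D/\e}\mc I_\e$ directly from the Dirichlet
form. The limit is a sum of energies of finite electrical networks,
whose vertices are components of sublevel sets of $U$ and whose edges
are saddle points. A finite argument then identifies it, at the
critical depths, with the rate functional of the reduced Markov chain.
\end{abstract}

\maketitle

\section{Introduction}

At low temperature, a reversible diffusion in a potential with several
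minima relaxes on a hierarchy of time-scales. This hierarchy can be read
from the large deviations of its empirical measure. The purpose of this
article is to give an elementary proof of this fact.

Fix a Morse function $U\colon\R^d\to\R$ and consider
\begin{equation}\label{e_sde}
dx_\e(t)=-\nabla U(x_\e(t))\,dt+\sqrt{2\e}\,dw_t\,,
\end{equation}
where $w$ is a Brownian motion. Let $\mc I_\e$ be the level two large
deviations rate functional of $x_\e$ \cite{DV}. Landim, Lee and Mariani
\cite{LLM} proved that, in the sense of $\Gamma$-convergence,
\begin{equation}\label{e_exp}
\mc I_\e=\frac1\e\,\mc J^{(-1)}+\mc J^{(0)}
+\sum_{p=1}^{\mf q}e^{-d^{(p)}/\e}\,\mc J^{(p)}\,.
\end{equation}
Here $d^{(1)}<\dots<d^{(\mf q)}$ are the depths, and $\mc J^{(p)}$,
$p\ge1$, the rate functionals of the finite Markov chains, in the tree
structure of Landim, Lee and Seo \cite{LLS1,LLS2}.

An expansion of this type was first derived by Di Ges\`u and Mariani
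\cite{DiGM}, for wells of distinct depths, from the spectral theory of
the Witten Laplacian. Markov chains were treated in \cite{BGL,L,LMS}.
For general $U$, the lower bound in \cite{LLM} rests on the resolvent
theorem of \cite{LLS1,LLS2}, and the upper bound on test functions
adapted to the tree. Kim and Seo \cite{KS} have since deduced both
bounds from resolvent convergence, for diffusions which need not be
reversible. For \eqref{e_sde}, that hypothesis is again supplied by
\cite{LLS1,LLS2}. Both proofs thus depend on a complete probabilistic
analysis of the hierarchy, carried out by induction on the time-scale.

The proof below needs no such analysis. Its main point is that the
$\Gamma$-limit of $e^{D/\e}\mc I_\e$ can be computed for any given
$D>0$, with no knowledge of the other exponential scales
(Theorem~\ref{t_D}). The mass carried by the minima at level $h$ is
charged only at the saddle points at level $h+D$, and different levels
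use different saddle points. The only tools are the Poincar\'e
inequality on balls, the Cauchy--Schwarz inequality on segments, and
Laplace's method. The tree enters afterwards, in an argument about
finite graphs. Apart from textbook facts, the one result we import is
the Donsker--Varadhan identity \eqref{e_DV}.

Several ingredients are borrowed. The estimate along segments through a
saddle point and the error function profile come from the capacity
estimates of Bovier, Eckhoff, Gayrard and Klein \cite{BEGK}; the profile
is glued with cutoffs independent of $\e$, as are the quasimodes of
\cite{LPM}. Electrical networks of wells and saddle points appear in
\cite{Bar,LMT,AJ}, and arbitrary Morse potentials are treated spectrally
in \cite{Mic}. Dirichlet forms, together with an inequality of
Poincar\'e type in the wells, are used for the $\Gamma$-expansion of
Markov chains in \cite{LMS}. At the pre-metastable scales we use the
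dual formula for the Fisher information from \cite[Section 3]{DiGM} and
Gaussian recovery measures as in \cite{LLM}. Finally, identity
\eqref{e_green} is a version of one proved in \cite[Section 8]{LLM} for
a single communicating class.

\section{Model and result}

\subsection{Model}

As in \cite{LLM}, $U\in C^3(\R^d)$ is a Morse function with at least two
local minima, and
\begin{equation}\label{e_growth}
\frac{U(x)}{|x|}\to\infty\,,\quad
\frac{x}{|x|}\cdot\nabla U(x)\to\infty\,,\quad
|\nabla U(x)|-2\Delta U(x)\to\infty\quad\text{as }|x|\to\infty\,.
\end{equation}
Thus the sets $\{U\le H\}$ are compact and the set $\mc C_0$ of critical
points is finite. Write $\M_0$ for the local minima and $\mc S_0$ for
the saddle points, that is, the critical points of index one. The
process is reversible for the probability measure
$\pi_\e=Z_\e^{-1}e^{-U/\e}dx$.

\subsection*{Large deviations}

We write $\mc P(A)$ for the probability measures on $A$, with the weak
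topology. The rate functional $\mc I_\e\colon\mc P(\R^d)\to[0,\infty]$
is the supremum of $-\int(\ms L_\e u/u)\,d\mu$ over positive functions
$u$ in the domain of the generator
$\ms L_\e=\e\Delta-\nabla U\cdot\nabla$. It is convex. By reversibility
(\cite[Theorem 5]{DV}, see also \cite[Section 4.2]{DS}),
\begin{equation}\label{e_DV}
\mc I_\e(\mu)=\e\int|\nabla f|^2\,d\pi_\e
\quad\text{if }\mu=f^2\pi_\e\text{ with }f\in H^1_{\rm loc}(\R^d)\,,
\end{equation}
and $\mc I_\e(\mu)=\infty$ if $\mu$ is not of this form. One may always
take $f\ge0$.

\subsection*{$\Gamma$-expansion}

Functionals $F_\e$ on $\mc P(\R^d)$ \emph{$\Gamma$-converge} to $F$ if,
for each $\mu$, we have $\liminf F_\e(\mu_\e)\ge F(\mu)$ for all
$\mu_\e\to\mu$, and $\limsup F_\e(\mu_\e)\le F(\mu)$ for some
$\mu_\e\to\mu$. The notation $a_\e\prec b_\e$ means $a_\e/b_\e\to0$.

\begin{defn}\label{d_exp}
Speeds $\theta_\e^{(p)}$ and functionals $\mc J^{(p)}$,
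$-1\le p\le\mf q$, form a \emph{full $\Gamma$-expansion} of $\mc I_\e$
if:
\begin{enumerate}
\item $\theta_\e^{(p)}\prec\theta_\e^{(p+1)}$ for $p<\mf q$;
\item $\theta_\e^{(p)}\mc I_\e$ $\Gamma$-converges to $\mc J^{(p)}$ for
every $p$;
\item $\{\mc J^{(p+1)}<\infty\}=\{\mc J^{(p)}=0\}$ for $p<\mf q$;
\item $\varrho_\e\mc I_\e$ $\Gamma$-converges to $0$ whenever
$0<\varrho_\e\prec\theta_\e^{(-1)}$;
\item $\mc J^{(\mf q)}$ has exactly one zero.
\end{enumerate}
\end{defn}

\subsection{Assumption}

For $\sigma\in\mc S_0$, let $-\lambda_\sigma$ be the negative eigenvalue
of $\nabla^2U(\sigma)$, $e_\sigma$ a corresponding unit eigenvector, and
$\mathbb A_\sigma$ the restriction of $\nabla^2U(\sigma)$ to
$e_\sigma^\perp$. Near $\sigma$ we use the coordinates
$x=\sigma+se_\sigma+y$, $y\perp e_\sigma$, in which
\begin{equation}\label{e_taylor}
U(x)-U(\sigma)=-\tfrac12\lambda_\sigma s^2
+\tfrac12\,y\cdot\mathbb A_\sigma y+o(s^2+|y|^2)\,.
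\end{equation}
Two orbits of $\dot x=-\nabla U(x)$ leave $\sigma$, tangent to
$\pm e_\sigma$.

\begin{assumption}\label{a_het}
For every $\sigma\in\mc S_0$, these two orbits converge to local minima
$m_\sigma^\pm$, which we call the \emph{endpoints} of $\sigma$.
\end{assumption}

\subsection{Measures}

For $m\in\M_0$, $\varnothing\ne\M\subset\M_0$ and $\sigma\in\mc S_0$, set
\begin{gather*}
\nu(m):=\frac1{\sqrt{\det\nabla^2U(m)}}\,,\qquad
\nu(\M):=\sum_{m\in\M}\nu(m)\,,\qquad
\pi_\M:=\sum_{m\in\M}\frac{\nu(m)}{\nu(\M)}\,\delta_m\,,\\
\omega(\sigma):=\frac{\lambda_\sigma}{2\pi\sqrt{-\det\nabla^2U(\sigma)}}
=\frac1{2\pi}\sqrt{\frac{\lambda_\sigma}{\det\mathbb A_\sigma}}\,.
\end{gather*}

\subsection{Tree structure}\label{s_treedef}

The following construction is that of \cite{LLS2,LLM}. That it is well
defined will be proved along with the theorem.

Let $\Theta(m,m')$ be the infimum, over continuous paths from $m$ to
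$m'$, of the maximum of $U$ along the path. For sets of minima, $\Theta$
is the minimum over pairs, and $\Theta(\M,\varnothing)=\infty$. If $U$
has a constant value $U(\M)$ on $\M\subset\M_0$, put
\[
\widetilde\M:=\{m\in\M_0\setminus\M:U(m)\le U(\M)\}\,,\qquad
\Xi(\M):=\Theta(\M,\widetilde\M)-U(\M)\,.
\]
Two minima are \emph{linked} by a family of saddle points if they are
equal, or are joined by a finite sequence of minima in which any two
consecutive terms are the endpoints of a member of the family. Write
$\sigma\rightsquigarrow\M$ if an endpoint of $\sigma$ is linked to a
point of $\M$ by saddle points strictly lower than $\sigma$. Let
$\mc S(\M,\M')$ be the set of $\sigma\in\mc S_0$ such that
\begin{equation}\label{e_gate}
U(\sigma)=\Theta(\M,\widetilde\M)=\Theta(\M,\M')\,,\quad
\sigma\rightsquigarrow\M\,,\quad\sigma\text{ has an endpoint in }\M'\,.
\end{equation}

The $p$-th layer consists of a partition
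$\ms S^{(p)}=\ms V^{(p)}\cup\ms N^{(p)}$ of $\M_0$, whose elements are
called states, the depth $d^{(p)}:=\min_{\M\in\ms V^{(p)}}\Xi(\M)$, a
Markov chain $\widehat{\bf y}^{(p)}$ on $\ms S^{(p)}$ with rates
$\widehat r^{(p)}$, and its trace ${\bf y}^{(p)}$ on $\ms V^{(p)}$. Rates
are given between distinct states. A state $\M\in\ms V^{(p)}$ with
$\Xi(\M)>d^{(p)}$ is declared absorbing; we call it \emph{frozen}.

In the first layer, $\ms V^{(1)}$ consists of all singletons and
$\ms N^{(1)}=\varnothing$. If $\{m\}$ is not frozen,
$\nu(m)\,\widehat r^{(1)}(\{m\},\{m'\})$ is the sum of $\omega(\sigma)$
over the saddle points with endpoints $m,m'$ and
$U(\sigma)=U(m)+d^{(1)}$.

Given layer $p$, merge the states in each closed irreducible class of
${\bf y}^{(p)}$, and let $\ms V^{(p+1)}$ be the family of the resulting
sets. If $|\ms V^{(p+1)}|=1$, stop and set $\mf q:=p$. Otherwise, obtain
$\ms N^{(p+1)}$ by adding to $\ms N^{(p)}$ the transient states of
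${\bf y}^{(p)}$, and set
\begin{equation}\label{e_rates}
\widehat r^{(p+1)}(\M,\M'):=
\begin{cases}
\sum_{\M''\in\ms S^{(p)},\,\M''\subset\M'}\widehat r^{(p)}(\M,\M'')
&\M\in\ms N^{(p+1)},\\[3pt]
\nu(\M)^{-1}\sum_{\sigma\in\mc S(\M,\M')}\omega(\sigma)
&\M\in\ms V^{(p+1)}\text{ not frozen}.
\end{cases}
\end{equation}

\subsection{Main result}

For $c\in\mc C_0$, let $\zeta(c)$ be the sum of the absolute values of
the negative eigenvalues of $\nabla^2U(c)$. Define
\[
\mc J^{(-1)}(\mu):=\frac14\int|\nabla U|^2\,d\mu\,,\qquad
\mc J^{(0)}(\mu):=\begin{cases}\int\zeta\,d\mu&\mu\in\mc P(\mc C_0),\\
\infty&\text{otherwise}.\end{cases}
\]
For $1\le p\le\mf q$, let $\mf L^{(p)}$ be the generator of
${\bf y}^{(p)}$. If $\mu=\sum_\M\alpha(\M)\pi_\M$ with
$\alpha\in\mc P(\ms V^{(p)})$, set
\[
\mc J^{(p)}(\mu):=\sup_{w>0}\;-\sum_{\M\in\ms V^{(p)}}
\alpha(\M)\,\frac{\mf L^{(p)}w(\M)}{w(\M)}\,,
\]
and let $\mc J^{(p)}=\infty$ at all other measures. The speeds are
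$\theta_\e^{(-1)}:=\e$, $\theta_\e^{(0)}:=1$ and
$\theta_\e^{(p)}:=e^{d^{(p)}/\e}$.

\begin{thm}[Landim, Lee and Mariani]\label{t_main}
Under \eqref{e_growth} and Assumption \ref{a_het}, the speeds
$\theta_\e^{(p)}$ and the functionals $\mc J^{(p)}$, $-1\le p\le\mf q$,
form a full $\Gamma$-expansion of $\mc I_\e$.
\end{thm}

In \cite{LLM} it is also assumed that
$|\nabla U|^2,\Delta U\in L^2(\pi_\e)$ for small $\e$. We do not need
this.

We now describe the limit at an arbitrary exponential scale. A
\emph{well of height $H$} is a connected component $W$ of $\{U<H\}$. Its
\emph{bottom} is the set of minimizers of $U$ in $W$, a nonempty subset
of $\M_0$, and its \emph{depth} is $H-\min_WU$. Two wells are nested or
disjoint, and two minima share a well of height $H$ exactly when
$\Theta(m,m')<H$.

Let $\ms F_H$ be the finite-dimensional space of functions on $\{U<H\}$
which are constant on each well of height $H$, and let
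$\Sigma_H:=\mc S_0\cap\{U=H\}$. For $u\in\ms F_H$ and
$\sigma\in\Sigma_H$, denote by $u(\sigma\pm)$ the value of
$u(\sigma\pm se_\sigma)$ for small $s>0$, and set
\[
[u]_\sigma:=u(\sigma+)-u(\sigma-)\,,\qquad
\ms E_H(u,v):=\sum_{\sigma\in\Sigma_H}\omega(\sigma)\,
[u]_\sigma[v]_\sigma\,,\qquad\ms E_H(u):=\ms E_H(u,u)\,.
\]
This is the energy of a network whose vertices are the wells of height
$H$, and in which each $\sigma\in\Sigma_H$ is an edge of conductance
$\omega(\sigma)$. For $D>0$, $h\in U(\M_0)$ and $\mu\in\mc P(\M_0)$, let
$\ms A_{h,D}(\mu)$ be the set of $u\in\ms F_{h+D}$ such that, for all
$m\in\M_0$,
\begin{equation}\label{e_adm}
u(m)=0\ \text{ if }U(m)<h\,,\qquad
u(m)=\sqrt{\mu(m)/\nu(m)}\ \text{ if }U(m)=h\,.
\end{equation}
With $\min\varnothing=\infty$, define
\begin{equation}\label{e_K}
\mc K_D(\mu):=\sum_{h\in U(\M_0)}\;
\min_{u\in\ms A_{h,D}(\mu)}\ms E_{h+D}(u)\,,
\end{equation}
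and let $\mc K_D=\infty$ outside $\mc P(\M_0)$.

\begin{thm}\label{t_D}
Assume \eqref{e_growth}. For every $D>0$, $e^{D/\e}\mc I_\e$
$\Gamma$-converges to $\mc K_D$.
\end{thm}

\subsection{Example}

Let $d=1$, and let $U$ have three minima $m_1<m_2<m_3$, at levels
$0,1,0$, separated by two maxima at level $2$ with conductances
$\omega_1,\omega_2$. Write $g_i=\sqrt{\mu(m_i)/\nu(m_i)}$. For $D=1$,
only $h=1$ contributes; the outer wells are grounded, and
$\mc K_1(\mu)=(\omega_1+\omega_2)g_2^2$. For $D=2$, the level $h=1$
forces $\mu(m_2)=0$. At $h=0$ the value of $u$ on the middle well is
free, so the two edges are in series and
$\mc K_2(\mu)=\frac{\omega_1\omega_2}{\omega_1+\omega_2}(g_1-g_3)^2$.

\subsection{Outline of the article}

Section \ref{s_proof} reduces Theorem \ref{t_main} to Theorem \ref{t_D}
and two propositions. The pre-metastable scales are treated in Section
\ref{s_pre}, Theorem \ref{t_D} is proved in Section \ref{s_meta}, and
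Section \ref{s_tree} compares \eqref{e_K} with the tree. The appendices
contain one lemma on Markov chains and one on sublevel sets.

\section{Proof of Theorem \ref{t_main}}\label{s_proof}

\begin{prop}\label{p_pre}
The functionals $\e\mc I_\e$ and $\mc I_\e$ $\Gamma$-converge to
$\mc J^{(-1)}$ and $\mc J^{(0)}$, respectively. If
$0<\varrho_\e\prec\e$, then $\varrho_\e\mc I_\e$ $\Gamma$-converges
to~$0$.
\end{prop}

\begin{prop}\label{p_tree}
The construction of Section \ref{s_treedef} is well defined and stops,
and $0<d^{(1)}<\dots<d^{(\mf q)}<\infty$. For $1\le p\le\mf q$,
\[
\mc J^{(p)}=\mc K_{d^{(p)}}\,,\qquad
\{\mc J^{(p)}=0\}=\conv\{\pi_\M:\M\in\ms V^{(p+1)}\}\,.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t_main}]
Conditions (1), (2) and (4) of Definition \ref{d_exp} follow from the
two propositions and Theorem \ref{t_D}. The zero sets of $\mc J^{(-1)}$
and $\mc J^{(0)}$ are $\mc P(\mc C_0)$ and $\mc P(\M_0)$. For $p\ge1$,
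Lemma \ref{l_chain}-(1) shows that
$\{\mc J^{(p)}<\infty\}=\conv\{\pi_\M:\M\in\ms V^{(p)}\}$, which is
$\mc P(\M_0)$ when $p=1$. Together with Proposition \ref{p_tree}, this
gives (3), and also (5) because $|\ms V^{(\mf q+1)}|=1$.
\end{proof}

\section{Pre-metastable scale}\label{s_pre}

This section proves Proposition \ref{p_pre}. If $\mu=\psi^2dx$ with
$\psi\in H^1_{\rm loc}$, formula \eqref{e_DV} reads
\begin{equation}\label{e_psi}
\e\,\mc I_\e(\mu)=\int\big|\e\nabla\psi+\tfrac12\psi\nabla U\big|^2dx\,.
\end{equation}

\subsection{$\Gamma-\liminf$}

Let $X$ be a compactly supported $C^1$ vector field. Apply
$|a|^2\ge2a\cdot b-|b|^2$ with $b=\psi X$ in \eqref{e_psi}, and
integrate by parts. For every $\mu\in\mc P(\R^d)$ we get
\begin{equation}\label{e_dual}
\e\,\mc I_\e(\mu)\ge
\int\big(X\cdot\nabla U-|X|^2-\e\dv X\big)\,d\mu\,.
\end{equation}

Let $\mu_\e\to\mu$. The choice $X=\frac12\chi\nabla U$, with
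$\chi\in C_c^\infty$ and $0\le\chi\le1$, gives
$\liminf\e\mc I_\e(\mu_\e)\ge\frac14\int\chi|\nabla U|^2d\mu$. Letting
$\chi\uparrow1$ proves the lower bound at speed $\e$.

In particular, $\mc I_\e(\mu_\e)\to\infty$ unless
$\mu\in\mc P(\mc C_0)$. For $c\in\mc C_0$, let $P_c$ be the orthogonal
projection onto the negative spectral subspace of $\nabla^2U(c)$. Take
cutoffs $0\le\chi_c\le1$ with disjoint supports, $\chi_c=1$ near $c$,
and let $X=\sum_c\chi_cP_c\nabla U$. Then
\[
X\cdot\nabla U-|X|^2=\sum_c(\chi_c-\chi_c^2)\,|P_c\nabla U|^2\ge0\,,
\qquad\dv X(c)=-\zeta(c)\,.
\]
Hence $\mc I_\e(\mu_\e)\ge-\int\dv X\,d\mu_\e$, and the right-hand side
tends to $\int\zeta\,d\mu$ if $\mu\in\mc P(\mc C_0)$. This is the lower
bound at speed $1$. At speed $\varrho_\e$ it is trivial.

\subsection{$\Gamma-\limsup$}

For convex functionals $F_\e$, let $\overline F(\mu)$ be the infimum of
$\limsup F_\e(\mu_\e)$ over $\mu_\e\to\mu$. The function $\overline F$
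is convex. By a diagonal argument it is lower semicontinuous, and the
infimum is attained.

Fix $x\in\R^d$ and $\phi\in C_c^\infty$ with $\int\phi^2=1$. Let
$\mu_\e$ be the law of $x+\sqrt\e\,Y$, where $Y$ has density $\phi^2$.
Then $\mu_\e\to\delta_x$ and, by \eqref{e_psi},
\begin{equation}\label{e_bump}
\e\,\mc I_\e(\mu_\e)=\int\big|\sqrt\e\,\nabla\phi(y)
+\tfrac12\phi(y)\nabla U(x+\sqrt\e\,y)\big|^2dy
\longrightarrow\tfrac14|\nabla U(x)|^2\,.
\end{equation}
For $F_\e=\e\mc I_\e$, convexity gives $\overline F\le\mc J^{(-1)}$ on
finitely supported measures. If $\mc J^{(-1)}(\mu)<\infty$, the law of
large numbers provides finitely supported $\mu_n\to\mu$ with
$\mc J^{(-1)}(\mu_n)\to\mc J^{(-1)}(\mu)$, so the bound holds
everywhere. For $F_\e=\varrho_\e\mc I_\e$, we find $\overline F=0$ on
finitely supported measures, hence everywhere.

Finally, let $F_\e=\mc I_\e$, $x=c\in\mc C_0$ and
$\mathbb H=\nabla^2U(c)$. Dividing the identity in \eqref{e_bump} by
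$\e$ gives
\[
\overline F(\delta_c)\le
\int\big|\nabla\phi(y)+\tfrac12\phi(y)\,\mathbb Hy\big|^2dy\,.
\]
By truncation, we may take for $\phi^2$ the centered Gaussian density
with covariance $|\mathbb H|^{-1}$, where
$|\mathbb H|=(\mathbb H^2)^{1/2}$. Then
$\nabla\phi=-\frac12\phi\,|\mathbb H|y$, and the integral equals
$\frac14\operatorname{Tr}[(\mathbb H-|\mathbb H|)^2|\mathbb H|^{-1}]
=\zeta(c)$. By convexity, $\overline F\le\mc J^{(0)}$. \qed

\section{Metastable scale}\label{s_meta}

We prove Theorem \ref{t_D}. Fix $D>0$, and for $h\in\R$ let
\[
\gamma_\e^h(dx):=(2\pi\e)^{-d/2}\,e^{-[U(x)-h]/\e}\,dx\,.
\]
By Laplace's method, $\gamma_\e^{U(m)}(B)\to\nu(m)$ for every small ball
$B$ centered at $m\in\M_0$. By \eqref{e_DV},
\begin{equation}\label{e_scale}
e^{D/\e}\,\mc I_\e(\mu)=\e\int|\nabla g|^2\,d\gamma_\e^{h+D}
\qquad\text{if }\mu=g^2\gamma_\e^h\,.
\end{equation}

\subsection{$\Gamma-\liminf$}

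Let $\mu_\e\to\mu$. Passing to a sequence, we may assume that
$e^{D/\e}\mc I_\e(\mu_\e)$ is bounded and converges to its lower limit
$L<\infty$. Then $\mc I_\e(\mu_\e)\to0$, so $\mu\in\mc P(\M_0)$ by
Proposition \ref{p_pre}. Fix $h\in U(\M_0)$, let $H=h+D$, and write
$\mu_\e=g_\e^2\gamma_\e^h$ with $g_\e\ge0$. The measure
\[
\kappa_\e:=\e\,|\nabla g_\e|^2\,\gamma_\e^{H}
\]
\emph{does not depend on $h$}, and its total mass tends to $L$.

\smallskip\noindent{\bf Step 1.} Wells.
Choose a closed ball in each well of height $H$, and let
$u_\e\in\ms F_H$ be equal, on that well, to the Lebesgue mean of $g_\e$
over the ball. On a compact subset of $\{U<H\}$ the density of
$\gamma_\e^H$ is exponentially large. Since $\kappa_\e$ has bounded
mass, $\nabla g_\e$ is exponentially small in $L^2(dx)$ on such a set. A
compact subset of a well can be covered, together with the chosen ball,
by a connected finite union of open balls with closures in the well. The
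Poincar\'e inequality on these balls shows that, for each compact
$A\subset\{U<H\}$, there is $c>0$ with
\begin{equation}\label{e_flat}
\int_A|g_\e-u_\e|^2\,dx=O(e^{-c/\e})\,.
\end{equation}

\smallskip\noindent{\bf Step 2.} Minima.
Let $m\in\M_0$ with $U(m)\le h$, and let $B$ be a small ball centered at
$m$. The density of $\gamma_\e^{U(m)}$ on $B$ is at most
$(2\pi\e)^{-d/2}$. By \eqref{e_flat} and the triangle inequality,
\[
\big(e^{[U(m)-h]/\e}\mu_\e(B)\big)^{1/2}
=\|g_\e\|_{L^2(B,\gamma_\e^{U(m)})}
=u_\e(m)\big(\sqrt{\nu(m)}+o(1)\big)+o(1)\,.
\]
As $\mu_\e(B)\to\mu(m)$, we see that $u_\e(m)$ converges to the value
prescribed in \eqref{e_adm}. Fix a constant $M$ larger than all these
values. Along a subsequence, $\min\{u_\e,M\}$ converges to some
$u_h\in\ms A_{h,D}(\mu)$. Truncation does not increase differences, so
\begin{equation}\label{e_jump}
\liminf\,[u_\e]_\sigma^2\ge[u_h]_\sigma^2\,,\qquad\sigma\in\Sigma_H\,.
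\end{equation}

\smallskip\noindent{\bf Step 3.} Saddle points.
Fix $\eta\in(0,1)$ and $\sigma\in\Sigma_H$, and let
$\lambda'=(1-\eta)\lambda_\sigma$, $\mathbb A'=(1+\eta)\mathbb A_\sigma$.
By \eqref{e_taylor}, on a small cylinder
$Q_\sigma=\{|s|\le a,\,|y|\le b\}$,
\begin{equation}\label{e_cyl}
U-H\le-\tfrac12\lambda's^2+\tfrac12\,y\cdot\mathbb A'y\,.
\end{equation}
Take $b$ so small, given $a$, that the two ends
$Q_\sigma\cap\{\pm s\ge a/2\}$ lie in $\{U<H\}$. On them,
$u_\e=u_\e(\sigma\pm)$. For almost every $y$ and all $t\in[a/2,a]$, the
Cauchy--Schwarz inequality gives
\[
|g_\e(t,y)-g_\e(-t,y)|^2\le\sqrt{\frac{2\pi\e}{\lambda'}}
\int_{-a}^a|\partial_sg_\e(s,y)|^2\,e^{\lambda's^2/2\e}\,ds\,.
\]
Integrate over $t\in[a/2,a]$, $|y|\le b$ against
$\rho_\e:=\frac2a(2\pi\e)^{-(d-1)/2}e^{-y\cdot\mathbb A'y/2\e}\,dt\,dy$.
By \eqref{e_cyl},
\[
\int|g_\e(t,y)-g_\e(-t,y)|^2\,d\rho_\e
\le\frac{2\pi}{\sqrt{\lambda'}}\,\kappa_\e(Q_\sigma)\,.
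\]
The density of $\rho_\e$ is bounded by a power of $1/\e$, and its mass
tends to $(\det\mathbb A')^{-1/2}$. By \eqref{e_flat}, the function
$g_\e(t,y)-g_\e(-t,y)-[u_\e]_\sigma$ therefore tends to zero in
$L^2(\rho_\e)$. With \eqref{e_jump}, we obtain
\[
\liminf\kappa_\e(Q_\sigma)\ge
\frac1{2\pi}\sqrt{\frac{\lambda'}{\det\mathbb A'}}\;[u_h]_\sigma^2
=c_\eta\,\omega(\sigma)\,[u_h]_\sigma^2\,,\qquad
c_\eta:=\frac{(1-\eta)^{1/2}}{(1+\eta)^{(d-1)/2}}\,.
\]

\smallskip\noindent{\bf Step 4.} Conclusion.
Choose one subsequence for all $h$. The sets $\Sigma_{h+D}$ are pairwise
disjoint, so all the cylinders can be taken disjoint. Summing over
$\sigma$ and $h$ gives
$L\ge c_\eta\sum_h\ms E_{h+D}(u_h)\ge c_\eta\,\mc K_D(\mu)$. It remains
to let $\eta\to0$. \qed

\subsection{$\Gamma-\limsup$}

\begin{lem}\label{l_test}
Let $\mu\in\mc P(\M_0)$, $h\in U(\M_0)$, $H=h+D$ and
$u\in\ms A_{h,D}(\mu)$. There are $g_\e\in C_c^\infty(\R^d)$ such that
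$g_\e^2\gamma_\e^h$ converges weakly to the restriction of $\mu$ to
$\{U=h\}$, and
\[
\lim_{\e\to0}\;\e\int|\nabla g_\e|^2\,d\gamma_\e^H=\ms E_H(u)\,.
\]
\end{lem}

\begin{proof}
By Lemma \ref{l_land}-(1), $u$ extends to a locally constant function on
$F:=\{U\le H\}\setminus\Sigma_H$. Its finitely many level sets are
disjoint, bounded and closed in $\R^d\setminus\Sigma_H$. Hence there is
$v\in C^\infty(\R^d\setminus\Sigma_H)$, with bounded support, which is
identically equal to $u(x)$ in a neighborhood of each $x\in F$.

For $\sigma\in\Sigma_H$, the function $V_\sigma:=U-H+\lambda_\sigma s^2$
has a nondegenerate minimum at $\sigma$, with value $0$ and Hessian
determinant $\lambda_\sigma\det\mathbb A_\sigma$. Choose disjoint open
balls $B_\sigma\subset\{U>h+D/2\}$, centered at these points, so small
that $V_\sigma>0$ on $\overline{B_\sigma}\setminus\{\sigma\}$ and that
the local description of Lemma \ref{l_land}-(1) holds in $B_\sigma$. Let
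$\chi_\sigma\in C_c^\infty(B_\sigma)$ be equal to $1$ on a smaller
concentric open ball $B'_\sigma$. With $\Phi$ the standard normal
distribution function, set
\[
q_\e^\sigma:=u(\sigma-)+[u]_\sigma\,
\Phi\big(s\sqrt{\lambda_\sigma/\e}\,\big)\,,\qquad
g_\e:=\Big(1-\sum_\sigma\chi_\sigma\Big)v
+\sum_\sigma\chi_\sigma\,q_\e^\sigma\,.
\]
The functions $g_\e$ are smooth, uniformly bounded and supported in a
fixed compact set, and $|\nabla g_\e|=O(\e^{-1/2})$.

The set $\{U>h+D/2\}$ carries an exponentially small part of
$g_\e^2\gamma_\e^h$. On its complement $g_\e=u$. By \eqref{e_adm}, $u$
vanishes on the wells of height $H$ which meet $\{U<h\}$, and on the
other wells $U\ge h$. By Laplace's method, $g_\e^2\gamma_\e^h$ converges
to $\sum_{U(m)=h}u(m)^2\nu(m)\delta_m$, the sum being over local minima.
This is the first claim.

We turn to the energy. Again by Laplace's method,
\[
\e\int_{B'_\sigma}|\nabla g_\e|^2\,d\gamma_\e^H
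=[u]_\sigma^2\,\frac{\lambda_\sigma}{2\pi}\,(2\pi\e)^{-d/2}
\int_{B'_\sigma}e^{-V_\sigma/\e}\,dx
\longrightarrow\omega(\sigma)\,[u]_\sigma^2\,.
\]
By compactness, it remains to show that each $x\notin\Sigma_H$ has a
neighborhood on which $|\nabla g_\e|^2e^{-(U-H)/\e}$ is exponentially
small. This is clear if $U(x)>H$. If $x\in F$ lies in no $B_\sigma$,
then $g_\e$ is constant near $x$. Finally, let $x\in F\cap B_\sigma$.
Near $x$ the coordinate $s$ has a fixed sign $\pm$, and
$g_\e=u(\sigma\pm)+\chi_\sigma\,(q_\e^\sigma-u(\sigma\pm))$. Since
$1-\Phi(t)=\Phi(-t)\le e^{-t^2/2}$ for $t\ge0$, we have near $x$
\[
|\nabla g_\e|^2\,e^{-(U-H)/\e}\le C\e^{-1}e^{-V_\sigma/\e}\,,
\]
and $V_\sigma(x)>0$.
\end{proof}

Suppose now that $\mc K_D(\mu)<\infty$. For each $h$, apply the lemma to
a minimizer in \eqref{e_K}, and call $g_{\e,h}$ the resulting function.
The measure $\sum_hg_{\e,h}^2\gamma_\e^h$ converges to $\mu$, and its
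mass $N_\e$ tends to $1$. Let $\mu_\e$ be its normalization. By
convexity and \eqref{e_scale},
\[
e^{D/\e}\,\mc I_\e(\mu_\e)\le\frac1{N_\e}\sum_h
\e\int|\nabla g_{\e,h}|^2\,d\gamma_\e^{h+D}
\longrightarrow\mc K_D(\mu)\,.
\]
Theorem \ref{t_D} is proved. \qed

\section{Tree structure}\label{s_tree}

We prove Proposition \ref{p_tree}. The parameter $\e$ plays no further
role.

\subsection{Wells of a given depth}

Let $\ms B_D$ be the family of bottoms of the wells of depth $D$. If two
wells of the same depth are nested, they have the same height, and so
coincide. Thus distinct wells of depth $D$ are disjoint.

\begin{lem}\label{l_B}
Let $D>0$.
\begin{enumerate}
\item $\{\mc K_D<\infty\}=\conv\{\pi_\M:\M\in\ms B_D\}$.
\item $\{\mc K_D=0\}=\{\mc K_{D'}<\infty\}$ for all $D'>D$ close enough
to $D$.
\item $\Xi\ge D$ on $\ms B_D$, and $\ms B_{D'}=\ms B_D$ for every finite
$D'$ with $D\le D'\le\min_{\ms B_D}\Xi$.
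\end{enumerate}
\end{lem}

\begin{proof}
Consider \eqref{e_adm} on a well of height $h+D$. If the depth is less
than $D$, there is no constraint. If it equals $D$, the constraint can
be met exactly when $\mu/\nu$ is constant on the bottom. If it exceeds
$D$, then $u=0$ on the well, and $\mu$ must not charge its minima at
level $h$. This proves (1). Assertion (2) is Lemma \ref{l_land}-(2),
applied at each height $h+D$.

Let $\M\in\ms B_D$ and $D'\ge D$. The well of height $U(\M)+D'$
containing $\M$ has bottom $\M$ if and only if it does not meet
$\widetilde\M$, that is, if and only if $D'\le\Xi(\M)$. With $D'=D$,
this gives $\Xi(\M)\ge D$. It also gives $\ms B_D\subset\ms B_{D'}$ in
the stated range. Conversely, let $m$ belong to the bottom of a well
$W'$ of depth $D'$. The well of height $U(m)+D$ containing $m$ lies in
$W'$, so it has depth $D$, and its bottom $\M$ contains $m$. By what
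precedes, $\M$ is the bottom of $W'$.
\end{proof}

\subsection{The rate functional of a layer}

An \emph{exit} of a well $W$ of height $H$ is a saddle point
$\sigma\in\Sigma_H$ with exactly one endpoint in $W$. It \emph{leads to}
the state containing the other endpoint. Call layer $p$ \emph{regular}
if $0<d^{(p)}<\infty$ and the following hold.
\begin{itemize}
\item[(a)] $\ms V^{(p)}=\ms B_{d^{(p)}}$. Each $\M\in\ms S^{(p)}$ is the
bottom of a well $W(\M)$, whose depth is $d^{(p)}$ if $\M\in\ms V^{(p)}$
and is smaller if $\M\in\ms N^{(p)}$.
\item[(b)] If $\M\in\ms S^{(p)}$ is not frozen, then
$\nu(\M)\,\widehat r^{(p)}(\M,\M')$ is the sum of $\omega(\sigma)$ over
the exits of $W(\M)$ which lead to $\M'$.
\item[(c)] From any state, $\widehat{\bf y}^{(p)}$ reaches $\ms V^{(p)}$
almost surely.
\end{itemize}

Under (c) the trace is well defined. Let $\widehat{\mf L}^{(p)}$ be the
generator of $\widehat{\bf y}^{(p)}$. For $g\colon\ms V^{(p)}\to\R$, let
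$\widehat g(\M)$ be the expected value of $g$ at the first state of
$\ms V^{(p)}$ visited by $\widehat{\bf y}^{(p)}$ when it starts from
$\M$. Conditioning on the first jump gives
\begin{equation}\label{e_trace}
\mf L^{(p)}g=\widehat{\mf L}^{(p)}\widehat g\quad\text{on }\ms V^{(p)}\,.
\end{equation}

\begin{lem}\label{l_layer}
If layer $p$ is regular, then $\mc J^{(p)}=\mc K_{d^{(p)}}$.
\end{lem}

\begin{proof}
Write $D=d^{(p)}$ and drop the superscript $(p)$. By (a) and Lemma
\ref{l_B}-(1), both functionals are infinite outside
$\conv\{\pi_\M:\M\in\ms V\}$. Fix $h\in U(\M_0)$, and let $H=h+D$ and
$\ms V_h=\{\M\in\ms V:U(\M)=h\}$. The wells of height $H$ and depth $D$
are the $W(\M)$, $\M\in\ms V_h$. Call the other wells of height $H$
\emph{deep} or \emph{shallow} according as their depth is larger or
smaller than $D$.

For $g\colon\ms V\to\R$ vanishing outside $\ms V_h$, let $u=u_g$
minimize $\ms E_H$ among the functions of $\ms F_H$ which equal $g(\M)$
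on $W(\M)$, $\M\in\ms V_h$, and vanish on the deep wells. Then
\begin{equation}\label{e_EL}
\ms E_H(u,\one_W)=0\quad\text{for every shallow well }W\,.
\end{equation}

\smallskip\noindent{\bf Step 1.} A closed set of states.
Let $\Omega$ be the union of the connected components of $\{U\le H\}$
which meet $\{U\le h\}$, and let $\ms C\supset\ms V_h$ be the set of
states which meet $\Omega$. If $\M\in\ms C$, then $W(\M)$ has height at
most $H$. Otherwise it would contain a component of $\Omega$ and have
depth larger than $D$, against (a). Hence $W(\M)$ lies in $\Omega$ and
in a single well of height $H$. The orbits leaving an exit of $W(\M)$
stay in $\{U\le H\}$, so both its endpoints are in $\Omega$. By (b),
$\widehat{\bf y}$ cannot leave $\ms C$. The bound on the height also
gives $U(\M)\le h$ for $\M\in\ms C\cap\ms V$. Therefore ${\bf y}$ never
jumps from $\ms V_h$ to a state of higher energy.

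\smallskip\noindent{\bf Step 2.} The generator.
Regard $u$ as a function on $\ms C$, through its value on $W(\M)$. We
claim that, for $\M\in\ms C$,
\begin{equation}\label{e_gen}
-\nu(\M)\,\widehat{\mf L}u(\M)=
\begin{cases}
\ms E_H(u,\one_{W(\M)})&\text{if $W(\M)$ has height }H,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
If the height is less than $H$, a jump from $\M$ stays in the same well
of height $H$ and does not change $u$. If the height is $H$ and $\M$ is
not frozen, \eqref{e_gen} is (b), since $u(\sigma\pm)=u(m_\sigma^\pm)$
by Lemma \ref{l_land}-(3). Suppose that the height is $H$ and $\M$ is
frozen, so that $\Theta(\M,\widetilde\M)>H$. Then the wells connected to
$W(\M)$ in the network do not meet $\widetilde\M$, and all of them
except $W(\M)$ are shallow. The minimizer $u$ is thus constant on this
component of the network, and both sides of \eqref{e_gen} vanish.

\smallskip\noindent{\bf Step 3.} Conclusion.
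By \eqref{e_gen}, \eqref{e_EL} and (a), $\widehat{\mf L}u=0$ on
$\ms C\cap\ms N$. Moreover $u=g$ on $\ms C\cap\ms V$, because such a
state either belongs to $\ms V_h$ or lies in a deep well. Since $\ms C$
is closed, (c) and the maximum principle give $u=\widehat g$ on $\ms C$.
Let $g'$ be a second function vanishing outside $\ms V_h$. By
\eqref{e_trace} and \eqref{e_gen},
\begin{equation}\label{e_green}
\langle g',-\mf Lg\rangle_\nu
=\sum_{\M\in\ms V_h}g'(\M)\,\ms E_H(u_g,\one_{W(\M)})
=\ms E_H(u_g,u_{g'})\,,
\end{equation}
where $\langle\cdot,\cdot\rangle_\nu$ is the scalar product with weights
$\nu(\M)$. The second equality uses \eqref{e_EL} and the vanishing of
$u_{g'}$ on the deep wells.

The right-hand side of \eqref{e_green} is symmetric, so the rates of
${\bf y}$ satisfy detailed balance for $\nu$ within each $\ms V_h$. With
Step 1, this allows us to apply Lemma \ref{l_chain}-(2). For
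$\mu=\sum_\M\alpha(\M)\pi_\M$ and
$g_h=\one_{\ms V_h}\sqrt{\alpha/\nu}$, it gives
\[
\mc J^{(p)}(\mu)=\sum_h\langle g_h,-\mf Lg_h\rangle_\nu
=\sum_h\ms E_{h+D}(u_{g_h})=\mc K_D(\mu)\,.
\]
The last step holds because $\mu(m)/\nu(m)=\alpha(\M)/\nu(\M)$ for
$m\in\M\in\ms V$, so that the constraints defining $u_{g_h}$ are those
of $\ms A_{h,D}(\mu)$.
\end{proof}

\subsection{Proof of Proposition \ref{p_tree}}

We show by induction that every layer is regular.

\smallskip\noindent{\bf The first layer.}
The minima are strict, so $\ms B_D=\ms V^{(1)}$ for small $D$. As
$|\M_0|\ge2$, $d^{(1)}$ is finite. By Lemma \ref{l_B}-(3), $d^{(1)}>0$
and $\ms V^{(1)}=\ms B_{d^{(1)}}$, which is (a). The wells $W(\{m\})$
are disjoint, so each contains only one minimum, and (b) is the
definition of $\widehat r^{(1)}$. Condition (c) is trivial.

\smallskip\noindent{\bf The next states.}
Suppose that layer $p$ is regular, let $D=d^{(p)}$, and take $D'>D$
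close to $D$. By Lemmas \ref{l_layer} and \ref{l_B},
\[
\{\mc J^{(p)}=0\}=\{\mc K_D=0\}=\conv\{\pi_\M:\M\in\ms B_{D'}\}\,.
\]
By Lemma \ref{l_chain}-(1), the same set is the image of the stationary
distributions of ${\bf y}^{(p)}$ under the injective affine map
$\alpha\mapsto\sum_\M\alpha(\M)\pi_\M$. The extreme stationary
distributions have the closed irreducible classes as supports. Comparing
the supports of the extreme points, we get
\[
\ms V^{(p+1)}=\ms B_{D'}\,.
\]
This proves the two identities of the proposition for layer $p$.

\smallskip\noindent{\bf The next layer.}
Assume that $|\ms V^{(p+1)}|\ge2$. A state of highest energy in
$\ms V^{(p+1)}$ has $\widetilde\M\ne\varnothing$, so $d^{(p+1)}<\infty$.
By Lemma \ref{l_B}-(3), $d^{(p+1)}\ge D'>d^{(p)}$ and
$\ms V^{(p+1)}=\ms B_{d^{(p+1)}}$. To each $\M\in\ms N^{(p+1)}$ assign
the well it had in layer $p$. Then (a) holds.

A state $\M\in\ms N^{(p+1)}$ was not frozen in layer $p$, since an
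absorbing state is not transient. The formula in (b) is additive in
$\M'$, so $\M$ inherits it by \eqref{e_rates}. Started in
$\ms N^{(p+1)}$, the chain $\widehat{\bf y}^{(p)}$ reaches
$\ms V^{(p)}$, and then a closed class of its trace. Thus it leaves
$\ms N^{(p+1)}$ almost surely. Until that time it has the same law as
$\widehat{\bf y}^{(p+1)}$, which proves (c).

It remains to check (b) when $\M\in\ms V^{(p+1)}$ is not frozen. The
height of $W=W(\M)$ is then $H=\Theta(\M,\widetilde\M)$. Let $\M'\ne\M$
be a state.

Suppose first that $\M'$ meets $W$. Then $W$ and $W(\M')$ are nested. We
cannot have $W\subset W(\M')$, for the points of $\M'\cap W$ would then
belong to the bottom $\M$ of $W$. Hence $\M'\subset W$. In this case
$\Theta(\M,\M')<H$, so $\mc S(\M,\M')$ is empty, and no exit of $W$
leads to $\M'$.

Suppose now that $\M'\cap W=\varnothing$. Then $\Theta(\M,\M')\ge H$,
with equality if some exit of $W$ leads to $\M'$. By Lemma
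\ref{l_land}-(3), a point $\sigma\in\Sigma_H$ satisfies
$\sigma\rightsquigarrow\M$ exactly when it has an endpoint in $W$. So
\eqref{e_gate} describes the exits of $W$ which lead to $\M'$. This
proves (b).

Finally, the depths increase strictly and belong to the finite set of
numbers $\Theta(m,m')-U(m)$. The construction therefore stops. \qed

\begin{rem}
Assumption \ref{a_het} was used only to compare $\mc K_D$ with the tree.
The family $\ms B_D$ depends only on which of the inequalities
$\Theta(m,m')<U(m)+D$ hold, so it is a left-continuous step function of
$D$. It consists of all singletons for small $D$, and of the set of
global minima for large $D$. Let $d^{(p)}$ be its jump points and put
$\mc J^{(p)}=\mc K_{d^{(p)}}$. Proposition \ref{p_pre}, Theorem
\ref{t_D} and Lemma \ref{l_B} then give a full $\Gamma$-expansion
\eqref{e_exp} under \eqref{e_growth} alone.
\end{rem}

\appendix

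\section{Markov chains}

The following lemma is a variant of \cite[Theorem 5]{DV} and
\cite[Lemmas A.7 and A.8]{L}. Let $\mf L$ be a generator on a finite set
$\ms V$, with rates $r$, and for $\alpha\in\mc P(\ms V)$ let
\[
\mf J(\alpha):=\sup_{w>0}\;\sum_{x\ne y}\alpha(x)\,r(x,y)
\Big(1-\frac{w(y)}{w(x)}\Big)\,.
\]

\begin{lem}\label{l_chain}
\begin{enumerate}
\item $\mf J$ is finite, and its zeros are the stationary distributions.
\item Let $U\colon\ms V\to\R$ and $\nu\colon\ms V\to(0,\infty)$. Suppose
that $r(x,y)=0$ if $U(y)>U(x)$, and that $\nu(x)r(x,y)=\nu(y)r(y,x)$ if
$U(y)=U(x)$. Then
\[
\mf J(\alpha)=\sum_h\langle g_h,-\mf Lg_h\rangle_\nu\,,\qquad
g_h:=\one_{\{U=h\}}\sqrt{\alpha/\nu}\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The expression under the supremum is at most $\sum\alpha(x)r(x,y)$. It
is a concave function of $\log w$ which vanishes at $w=1$, and its
gradient there is $-\alpha\mf L$. This proves (1).

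Let $g=\sqrt{\alpha/\nu}$ and $c(x,y)=\nu(x)r(x,y)$. After subtracting
$\sum\alpha(x)r(x,y)$ from both sides, assertion (2) becomes
\[
\inf_{w>0}\;\sum_{x\ne y}c(x,y)\,g(x)^2\,\frac{w(y)}{w(x)}
=\sum_{x\ne y,\ U(x)=U(y)}c(x,y)\,g(x)g(y)\,.
\]
For the lower bound, discard the terms with $U(x)\ne U(y)$, group
$(x,y)$ with $(y,x)$, and use the arithmetic-geometric mean inequality.
For the upper bound, take $w=(g+\delta)e^{tU}$, and let $t\to\infty$ and
then $\delta\downarrow0$.
\end{proof}

\section{The energy landscape}

We prove the facts from Morse theory used above.

\begin{lem}\label{l_land}
Let $H\in\R$.
\begin{enumerate}
\item Every $u\in\ms F_H$ extends to a locally constant function, with
finitely many values, on $F=\{U\le H\}\setminus\Sigma_H$. Near
$\sigma\in\Sigma_H$ we have $s\ne0$ on $F$, and the extension equals
$u(\sigma\pm)$ where $\pm s>0$.
\item For all $H'>H$ close enough to $H$, a function $u\in\ms F_H$
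satisfies $\ms E_H(u)=0$ if and only if it is the restriction of an
element of $\ms F_{H'}$.
\item Under Assumption \ref{a_het}, $u(\sigma\pm)=u(m_\sigma^\pm)$ for
$u\in\ms F_H$ and $\sigma\in\Sigma_H$. Two minima in $\{U<H\}$ share a
well of height $H$ if and only if they are linked by saddle points
strictly lower than $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $U(z)=H$. By the implicit function theorem or the Morse lemma,
$z$ has a neighborhood $O$ which in suitable coordinates is a ball where
$U-H$ is a nonzero linear form or a nondegenerate quadratic form. If $z$
is a local minimum, it is isolated in $F$, and we set $u(z)=0$. If $z$
is a regular point or has index at least two, $O\cap\{U<H\}$ is
connected and dense in $O\cap F$. Then $u$ extends by continuity to a
constant on $O\cap F$. If $z=\sigma\in\Sigma_H$, the set $O\cap F$ has
two components, and the same argument applies to each. By
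\eqref{e_taylor}, for small $O$ the coordinate $s$ does not vanish on
$O\cap F$ and takes both signs there. So the two components are
distinguished by the sign of $s$.

(2) If $\ms E_H(u)=0$, then by (1) $u$ extends to a locally constant
function on the compact set $\{U\le H\}$. Its level sets are finitely
many disjoint compact sets, so it extends further to a locally constant
function on a neighborhood. This neighborhood contains $\{U<H'\}$ for
$H'$ close to $H$. As $\ms F_H$ is finite-dimensional, $H'$ can be
chosen independently of $u$. Conversely, an element of $\ms F_{H'}$ is
constant near each point of $\Sigma_H$.

(3) The two orbits leaving $\sigma$ lie in $\{U<U(\sigma)\}$ and are
tangent to $\pm e_\sigma$. With (1), this gives
$u(\sigma\pm)=u(m_\sigma^\pm)$. It also shows that linked minima share a
well.

For the converse, we show that distinct minima $m,m'$ are linked by
saddle points at levels at most $H_0:=\Theta(m,m')$. We use induction on
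the finitely many values of $H_0$. The minima are strict, so both lie in
$\{U<H_0\}$. Let $A$ be the set of minima linked to $m$ by saddle points
at levels at most $H_0$. By the induction hypothesis, the minima in a
well of height $H_0$ are all in $A$ or all outside $A$. Hence there is
$u\in\ms F_{H_0}$ which agrees with $\one_A$ at the minima in
$\{U<H_0\}$. By the definition of $A$, $\ms E_{H_0}(u)=0$. By (2), $u$
is the restriction of an element of $\ms F_{H'}$ for some $H'>H_0$.
Since $m$ and $m'$ share a well of height $H'$, we get $u(m')=u(m)=1$,
that is, $m'\in A$.
\end{proof}

\end{document}
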